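\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\newcommand{\fa}{\mathfrak a}
\newcommand{\M}{\mathcal M}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}

\title[The zeros of Durfee polynomials]{Proof of a conjecture of Canfield,
Corteel and Savage on the zeros of Durfee polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P82; Secondary 05A17, 05A20, 26C10, 33D15}
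\keywords{Durfee square, real-rooted polynomials, log-concavity,
circle method, dilogarithm, theta functions}

\begin{document}

\begin{abstract}
Canfield, Corteel and Savage studied the polynomial that counts the
partitions of $n$ by the side of their Durfee square. They conjectured in
1998 that all its zeros are real, and checked this by computer for
$n\le1000$. In this paper, we prove that the zeros are real and simple for
every $n\ge1000$, which completes the proof of the conjecture. In
particular, the Durfee square statistic is log-concave and unimodal for
every $n$. Most zeros are located by a dilogarithmic approximation with an
explicit uniform error bound, derived from a constant-term formula and the
theta transformation. The few smallest zeros are located by counting
lattice points, and the largest ones by showing that a single term of the
polynomial dominates.
\end{abstract}

\maketitle

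\section{Introduction}\label{sec:intro}

One of the oldest identities in the theory of partitions is
\begin{equation}\label{eq:durfee}
 \sum_{d\ge0}\frac{q^{d^2}}{(q;q)_d^2}=\frac1{(q;q)_\infty}.
\end{equation}
Here and below $|q|<1$, and
\[
 (a;q)_d:=\prod_{k=0}^{d-1}(1-aq^k),\qquad
 (a;q)_\infty:=\prod_{k\ge0}(1-aq^k).
\]
The identity is explained by the \emph{Durfee square}, the largest square
contained in the Ferrers diagram of a partition
\cite{Sylvester,Andrews}. Removing a Durfee square of side $d$ leaves two
partitions, each with at most $d$ rows or columns. Thus, if $D(n,d)$ is the
number of partitions of $n$ whose Durfee square has side $d$, then
\begin{equation}\label{eq:F}
 F(y,q):=\sum_{d\ge0}\frac{y^dq^{d^2}}{(q;q)_d^2}
 =1+\sum_{n\ge1}D_n(y)q^n,\qquad
 D_n(y):=\sum_{d=1}^{\lfloor\sqrt n\rfloor}D(n,d)y^d .
\end{equation}
The polynomial $D_n(y)$ is called the \emph{Durfee polynomial}. For example,
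$D_{10}(y)=10y+30y^2+2y^3$.

This statistic occurs in several settings. It is the number of columns of
the Frobenius symbol of a partition \cite{AndrewsF}. Its generating function
\eqref{eq:F} is a Jackson $q$-Bessel function \cite{GR}. When the parts are
citation counts it is Hirsch's $h$-index, a point of view developed by Yong
\cite{Yong}.

Canfield, Corteel and Savage \cite{CCS} introduced Durfee polynomials for
several families of partitions. For the family of all partitions, they
conjectured that \emph{$D_n(y)$ has only real zeros for every $n\ge1$}, and
they verified this by computer for $n\le1000$. As further support, they found
an asymptotic formula for $D(n,d)$ and deduced asymptotic forms of normality,
unimodality and log-concavity, which would all follow from the conjecture.
Mutafchiev \cite{Mutafchiev} proved a local limit theorem for the side of the
Durfee square, and Canfield \cite{Canfield} developed the asymptotics from
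recurrences. These results describe the coefficients of $D_n(y)$ but do not
locate its zeros. The obstacle is cancellation: $D_n(1)$ grows like
$\exp(2.56\ldots\sqrt n)$, whereas the oscillations of $D_n(-1)$ have size
about $\exp(2.13\ldots\sqrt n)$.

We therefore apply the circle method directly at negative values of $y$. The
use of this method with a weight, and the resulting dilogarithms, go back to
Wright \cite{Wright}. Boyer and Goh \cite{BG} used it to study the zeros of
the polynomials that count partitions by their number of parts. Explicit
saddle-point estimates combined with a finite computation were used by Wang
\cite{Wang} to prove the Borwein conjecture. Recently, Xie and Zhang
\cite{XZ} used explicit saddle-point and Poisson summation estimates to
settle conjectures of Sokal on the zeros of the deformed exponential.

The statements of our results require some notation. Let
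\[
 \Lambda(z):=\int_0^z\log(1+u)\frac{du}{u}=-\operatorname{Li}_2(-z).
\]
For $\rho>0$, define $\kappa$, $V$ and $W=A+iB=|W|e^{i\beta}$, with $A>0$, by
\[
 \kappa:=\frac{i\rho}{1+i\rho},\qquad V:=2\Lambda(i\rho)=W^2.
\]
Equivalently,
\begin{equation}\label{eq:AB}
 A^2-B^2=\int_0^\rho\log(1+u^2)\frac{du}u,\qquad
 AB=\int_0^\rho\arctan u\,\frac{du}u .
\end{equation}
With the principal square root, put
\[
 \nu:=n-\frac1{12},\qquad
 \M:=\frac{We^{2W\sqrt\nu}}{4\pi\nu\sqrt\kappa}.
\]

\begin{theorem}\label{thm:main}
For every $n\ge1000$, the polynomial $D_n(y)$ has a simple zero at the origin
and $\lfloor\sqrt n\rfloor-1$ simple negative zeros.
\end{theorem}

\begin{theorem}\label{thm:asym}
If $n\ge1000$, $\rho\ge39/\nu$ and $A^3\le5\sqrt\nu$, then
\[
 \bigl|D_n(-\rho^2)-2\Re\M\bigr|\le1.8\,|\M|.
\]
\end{theorem}

Since $1.8<2$, Theorem~\ref{thm:asym} determines the sign of $D_n(-\rho^2)$
whenever $\M$ is real. This is the main step towards Theorem~\ref{thm:main}.

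\begin{corollary}\label{cor:all}
For every $n\ge1$, all zeros of $D_n(y)$ are real. Consequently, with
$h=\lfloor\sqrt n\rfloor$,
\[
 D(n,d)^2\ge\frac{d}{d-1}\cdot\frac{h-d+1}{h-d}\,D(n,d-1)D(n,d+1)
 \qquad(2\le d\le h-1).
\]
The sequence $(D(n,d))_d$ is unimodal, and each of its modes differs by less
than $1$ from the mean side of the Durfee square of a partition of $n$.
\end{corollary}

For $n<1000$, Corollary~\ref{cor:all} rests on the computation reported in
\cite{CCS}, which we have not repeated. The two theorems do not use that
computation.

Section~\ref{sec:prelim} contains the estimates for dilogarithms and infinite
products. Theorem~\ref{thm:asym} is proved in Section~\ref{sec:asym}, and
Theorem~\ref{thm:main} and its corollary in Section~\ref{sec:zeros}. Both
sections begin with the auxiliary results. Section~\ref{sec:end} lists some
remaining questions.

\section{Preliminaries}\label{sec:prelim}

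We write $I_s$ for the modified Bessel function, and put
\[
 L:=\log\rho,\qquad \omega:=\frac{\pi^2}4-B^2,\qquad
 \fa(Z):=\frac{|Z|+\Re Z}2=(\Re\sqrt Z)^2 .
\]
The function $\fa$ is convex and positively homogeneous, and it increases
with $\Re Z$ and with $|\Im Z|$. Note that $\fa(V)=A^2$. If
$\alpha=\arctan\rho$, then
\[
 |\kappa|=\sin\alpha,\qquad \Re\kappa=|\kappa|^2,\qquad
 \Im\kappa=|\kappa|\cos\alpha,\qquad \arg\kappa=\frac\pi2-\alpha .
\]

\begin{lemma}\label{lem:AB}
\textup{(i)} The functions $A$ and $AB$ increase with $\rho$, while $A/\rho$
and $\beta$ decrease.

\textup{(ii)} We have $e^{-\rho/4}\le\tan\beta<1$,
$0\le\beta-\frac12\arg\kappa\le\rho/2$, and
\[
 \max(|\kappa|,\rho-\rho^3/9)\le AB\le\rho .
\]
If $\rho\le1$, then $\rho\le A^2\le\rho e^{\rho/4}$.

\textup{(iii)} If $\rho\ge1$, then $A^2\le L^2+\pi^2/3$ and
\begin{equation}\label{eq:omega}
 5.88\le\frac{\pi^4}{12}-\frac{2.234}{\rho^2}-\frac{\pi L}\rho
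 \le\omega\Bigl(A^2+\frac{\pi^2}4\Bigr)\le\frac{\pi^4}{12}.
\end{equation}
The second member of \eqref{eq:omega} increases with $\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:AB}, $\Re V$ and $\Im V$ increase, and their quotients by
$\rho^2$ decrease. The ratio $\Re V/\Im V$ increases because
$\log(1+u^2)/\arctan u$ does. This proves (i).

Since $\log(1+u^2)\le u\arctan u$ and $(\arctan u)/u$ decreases, Chebyshev's
integral inequality gives $0<A^2-B^2\le\rho AB/2$. Hence
$1<A/B\le e^{\rho/4}$ and $\tan2\beta\ge4/\rho>\tan\arg\kappa$. Together with
$\beta<\pi/4$, this gives the bounds on the angles. The bounds on $AB$ follow
from $AB\ge\arctan\rho$ and $u-u^3/3\le\arctan u\le u$. Finally,
$A^2=AB\cot\beta$, and for $\rho\le1$,
\[
 A^2\ge\tfrac12(\Re V+\Im V)\ge
 \frac{\rho^2}4-\frac{\rho^4}{16}+\rho-\frac{\rho^3}9\ge\rho .
\]

For $\rho\ge1$, the substitution $u\mapsto1/u$ in \eqref{eq:AB} gives
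\begin{equation}\label{eq:inv}
 A^2-B^2=L^2+\frac{\pi^2}{12}-r_1,\qquad AB=\frac{\pi L}2+r_2,
\end{equation}
where $r_1$ and $r_2$ are the two integrals in \eqref{eq:AB} at $1/\rho$.
Thus $0\le r_1\le1/(2\rho^2)$, $0\le r_2\le1/\rho$, and
\[
 \omega\Bigl(A^2+\frac{\pi^2}4\Bigr)
 =\frac{\pi^4}{12}-\frac{\pi^2}4r_1-\pi Lr_2-r_2^2 .
\]
The function $2.234e^{-2L}+\pi Le^{-L}$ decreases because $e^{-L}\ge1-L$.
This proves \eqref{eq:omega}. In particular $B^2<\pi^2/4$, and the bound on
$A^2$ follows from \eqref{eq:inv}.
\end{proof}

The power series of \eqref{eq:AB} and the formulas \eqref{eq:inv} give the
following rounded values. We use them together with Lemma~\ref{lem:AB}(i)
without further comment.
\[
\begin{array}{c|cccc}
 \rho&1/3&1&2&3\\\hline
 A&0.5979&1.0698&1.5087&1.8077\\
 B&0.5509&0.8562&1.0446&1.1368\\
 \tan\beta&0.9213&0.8004&0.6924&0.6289
\end{array}
\]

We distinguish three cases, and attach two constants to each of them.
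\[
\begin{array}{c|ccc}
 &\text{Case I}&\text{Case II}&\text{Case III}\\
 &\rho\le1/3&1/3<\rho\le3&\rho>3\\\hline
 \ph_1&\pi/2&\pi/3&\pi/2\\
 c_1&0.6&0.87&0.2
\end{array}
\]
For $0\le\ph<\pi/2$, and by continuity at $\pi/2$, define
\begin{equation}\label{eq:Vphi}
 z_\pm:=i\rho e^{\pm i\ph},\qquad
 V_\ph:=\Lambda(z_+)+\Lambda(z_-)
 =\int_0^\rho\log(1-u^2+2iu\cos\ph)\frac{du}u,
\end{equation}
and put $\Delta(\ph):=V-V_\ph$.

\begin{lemma}\label{lem:phi}
\textup{(i)} The functions $\Re V_\ph$, $\Im V_\ph$ and $\fa(V_\ph)$ are
nonincreasing on $[0,\pi/2]$, and $\Im V_\ph\ge\pi\max(L,0)$. If $\rho\ge1$,
then $\Re\Delta\ge|\kappa|^2\ph^2$.

\textup{(ii)} For $0\le\ph\le\ph_1$,
\[
 A^2-\fa(V_\ph)\ge
 \begin{cases}
 (1-\cos\ph)\tan\beta\,\Im\kappa&\text{in Case I},\\
 0.4\,|\kappa|\ph^2&\text{in Cases II and III}.
 \end{cases}
\]

\textup{(iii)} For $0<\ph\le\ph_1$, the function
$g:=\Delta'/(2\sqrt\kappa\sqrt\Delta)$ satisfies $|g-1|\le0.3c_1\ph^2$.
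\end{lemma}

\begin{proof}
We have $\Delta(0)=\Delta'(0)=0$ and
\begin{equation}\label{eq:Dpp}
 \Delta''(\ph)=\frac{z_+}{1+z_+}+\frac{z_-}{1+z_-}
 =1+\frac{i\cosh L}{\cos\ph+i\sinh L},\qquad \Delta''(0)=2\kappa .
\end{equation}
Hence $\Im\Delta''\ge2\cos\ph\,\Im\kappa$, and $\Re\Delta''\ge2|\kappa|^2$
when $L\ge0$. Moreover,
\[
 |1-u^2+2iu\cos\ph|^2=(1+u^2)^2-4u^2\sin^2\ph .
\]
This decreases with $\ph$. Using $\log(1-s)\le-s$ in \eqref{eq:Vphi} for the
real part, we obtain
\begin{equation}\label{eq:ReIm}
 \Re\Delta\ge|\kappa|^2\sin^2\ph,\qquad
 \Im\Delta\ge2(1-\cos\ph)\Im\kappa .
\end{equation}
Since $\Im V_{\pi/2}=\pi\max(L,0)$, part (i) follows.

For (ii), let $s=\Im\Delta/\Im V\in[0,1]$ and
$Z=\Re V+i\Im V_\ph=(1-s)V+s\Re V$. By convexity,
$\fa(Z)\le A^2-sB^2$. On the horizontal segment from $V_\ph$ to $Z$, the
derivative of $\fa$ is at least $p:=(1+\cos\arg V_\ph)/2$. Therefore
\begin{equation}\label{eq:drop}
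 A^2-\fa(V_\ph)\ge\tfrac12\tan\beta\,\Im\Delta+p\Re\Delta .
\end{equation}
With \eqref{eq:ReIm}, this settles Case I.

In Case II we have $\cos\ph\ge1/2$. For $u\le1$, the logarithm in
\eqref{eq:Vphi} has imaginary part at least $\arctan u+\arctan u^3\ge u$. Its
real part is at least
\[
 \tfrac12\log(1-u^2+u^4)\ge-0.576u^2(1-u^2)\ge-0.222u .
\]
For $u\ge1$ both parts are nonnegative. Thus $\Re V_\ph\ge-0.222\Im V_\ph$
and $p\ge0.39$. Also $2(1-\cos\ph)\ge0.911\ph^2$ and
$\sin^2\ph\ge0.683\ph^2$. The right side of \eqref{eq:drop}, divided by
$|\kappa|\ph^2$, is therefore at least
\[
 0.364\cos\alpha+0.266\sin\alpha\quad(\tfrac13\le\rho\le1),\qquad
 0.286\cos\alpha+0.39\sin\alpha\quad(1\le\rho\le3).
\]
Both expressions are concave in $\alpha$ and exceed $0.42$ at the endpoints.

In Case III we have
$\Re V_\ph\ge\int_0^\rho\log|1-u^2|\,du/u\ge L^2-\pi^2/6\ge-0.44$ and
$\Im V_\ph\ge\pi L\ge3.45$. Hence $p\ge0.436$, and $p|\kappa|>0.4$ because
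$|\kappa|\ge0.948$. This proves (ii).

For (iii), write $\Delta''=2\kappa(1+\delta_2)$. By \eqref{eq:Dpp},
\[
 |\delta_2|=\frac{1-\cos\ph}{2|\kappa|\sqrt{\cos^2\ph+\sinh^2L}}
 \le\min\biggl(\frac{\sqrt{1+\rho^2}}{|1-\rho^2|}\cdot\frac{\ph^2}2,\
 \frac{\sec\ph-1}{\sqrt{1+\rho^2}}\biggr).
\]
The first bound in Cases I and III, and the second in Case II, give
$|\delta_2|\le c_1\ph^2\le3/2$. Write $\Delta'=2\kappa\ph(1+\delta_1)$ and
$\Delta=\kappa\ph^2(1+\delta_0)$. Then
\[
 \delta_0=\frac2{\ph^2}\int_0^\ph(\ph-s)\delta_2(s)\,ds,\qquad
 \delta_1-\frac{\delta_0}2=\frac1{\ph^2}\int_0^\ph s\,\delta_2(s)\,ds,
\]
so $|\delta_0|\le c_1\ph^2/6\le1/4$ and
$|\delta_1-\delta_0/2|\le c_1\ph^2/4$. Since
$g=(1+\delta_1)/\sqrt{1+\delta_0}$ and
$|\sqrt{1+\delta_0}-1-\delta_0/2|\le|\delta_0|/24$, we get
$|g-1|\le(\frac14+\frac1{144})\frac2{\sqrt3}c_1\ph^2\le0.3c_1\ph^2$.
\end{proof}

From now on,
\[
 q=e^{-t},\qquad t=\tau+i\theta=\tau(1+ix),\qquad\tau>0 .
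\]
Euler's identity \cite[(II.2)]{GR} states that
\begin{equation}\label{eq:E}
 E(z):=\prod_{j\ge0}\bigl(1+ze^{-(j+1/2)t}\bigr)
 =\sum_{d\ge0}\frac{z^de^{-td^2/2}}{(q;q)_d}.
\end{equation}
For $|z|\le1$ we use the branch
\begin{equation}\label{eq:logE}
 \log E(z)=\sum_{k\ge1}\frac{(-1)^{k-1}z^k}{2k\sinh(kt/2)} .
\end{equation}

\begin{lemma}\label{lem:E}
Let $|x|\le4$, $|z|\le1$ and $z\ne-1$. Then
\begin{equation}\label{eq:E1}
 \Bigl|\log E(z)-\frac{\Lambda(z)}t+\frac{tz}{24(1+z)}\Bigr|
 \le\frac{5.61\,\tau^2|z|}{|1+z|^2}.
\end{equation}
If $|t|\le0.24$, then also $|\log E(z)-\Lambda(z)/t|\le1.9$.
\end{lemma}

\begin{proof}
Put $w=-z$ and
\[
 \psi(u):=\frac1{2\sinh(u/2)}-\frac1u,\qquad
 \gamma(s):=\frac{\psi(st)}s
 =2t\sum_{j\ge1}\frac{(-1)^j}{s^2t^2+4\pi^2j^2}.
\]
Then $\log E(z)-\Lambda(z)/t=-\sum_{k\ge1}\gamma(k)w^k$,
$\gamma(0)=-t/24$ and $\gamma'(0)=0$. The second derivative of
$(u^2+a^2)^{-1}$ has modulus at most $a^{-1}(|u-ia|^{-3}+|u+ia|^{-3})$, and
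the distance from $ia$ to the line $\mathbb Rt$ is $a/\sqrt{1+x^2}$.
Integrating along this line, with $a=2\pi j$, gives
\[
 \int_0^\infty|\gamma''(s)|\,ds
 \le|t|^2(1+x^2)\sum_{j\ge1}\frac4{(2\pi j)^3}\le5.61\,\tau^2 .
\]
Now
\begin{align*}
 (1-w)^2\sum_{k\ge1}\gamma(k)w^k
 &=\gamma(0)w(1-w)+(\gamma(1)-\gamma(0))w\\
 &\quad+\sum_{k\ge2}(\gamma(k)-2\gamma(k-1)+\gamma(k-2))w^k .
\end{align*}
Because $\gamma'(0)=0$, the moduli of the differences on the right have sum
at most $\int_0^\infty|\gamma''|$. This proves \eqref{eq:E1}.

The Taylor coefficients of $1/(2\sin(u/2))-1/u$ are nonnegative. Hence
$|\psi(u)|\le(\frac12-\frac1\pi)|u|/\pi$ for $|u|\le\pi$, and the terms with
$k|t|\le\pi$ contribute at most $0.182$ to $\sum|\gamma(k)|$. The other terms
satisfy $|\gamma(k)|\le(\sqrt{17}+1)/(k^2|t|)$. They contribute at most
$(\sqrt{17}+1)/(\pi-|t|/2)\le1.7$.
\end{proof}

\begin{lemma}\label{lem:theta}
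Let $z=e^U$ with $|z|>1$, and put $\tilde q=e^{-4\pi^2/t}$. Then
\[
 E(z)=\frac{e^{\pi^2/(6t)-t/24}}{(\tilde q;\tilde q)_\infty E(1/z)}
 \sum_{j\in\mathbb Z}e^{(U+2\pi ij)^2/(2t)} .
\]
If $|\Im U|<\pi$, then $\Lambda(z)=U^2/2+\pi^2/6-\Lambda(1/z)$.
\end{lemma}

\begin{proof}
Jacobi's triple product identity and Poisson summation give
\[
 (q;q)_\infty E(z)E(1/z)=\sum_{k\in\mathbb Z}e^{kU-tk^2/2}
 =\sqrt{2\pi/t}\,\sum_{j\in\mathbb Z}e^{(U+2\pi ij)^2/(2t)} .
\]
Divide by the eta transformation
$(q;q)_\infty=\sqrt{2\pi/t}\,e^{t/24-\pi^2/(6t)}(\tilde q;\tilde q)_\infty$.
The last assertion is the inversion formula for the dilogarithm.
\end{proof}

\begin{lemma}\label{lem:gauss}
For $Z\in\mathbb C$ and $T>0$, put
$\delta:=T^2-\Re Z-(\Im Z)^2/(4T^2)$. Then $\delta\ge0$ if and only if
$\fa(Z)\le T^2$. In that case $|e^{Z/t}|\le e^{T^2/\tau}$ and
\[
 \int_{-4}^4|e^{Z/t}|\,dx\le\frac{\sqrt{17\pi\tau}}T
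 \exp\Bigl(\frac{T^2}\tau-\frac\delta{17\tau}\Bigr).
\]
\end{lemma}

\begin{proof}
If $Z=(X+iY)^2$, then $\delta=(T^2-X^2)(1+Y^2/T^2)$. The remaining assertions
follow from
\[
 \tau\Re\frac Zt=\frac{\Re Z+x\Im Z}{1+x^2}
 =T^2-\frac{(Tx-\Im Z/(2T))^2+\delta}{1+x^2}. \qedhere
\]
\end{proof}

\section{The uniform estimate on the negative axis}\label{sec:asym}

This section is devoted to Theorem~\ref{thm:asym}, whose hypotheses are
assumed throughout. We fix
\[
 \tau:=\frac A{\sqrt\nu},\qquad N:=\nu\tau=\frac{A^2}\tau,\qquad
 \lambda:=\frac{|\kappa|}\tau,\qquad
 \Omega:=\frac2\pi\sqrt{\nu|\kappa|}\cos\beta .
\]
The hypotheses give
\begin{equation}\label{eq:tau}
 \tau\le A/31.62,\qquad \tau A^2\le5,\qquad \tau\le(5/\nu)^{1/3}\le0.172 .
\end{equation}

In Case I we also use
\[
 G:=\sqrt{\nu\rho},\qquad \mu:=\tan\beta\,\Im\kappa/\tau .
\]
Lemma~\ref{lem:AB} shows that in this case
\begin{equation}\label{eq:G}
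 \rho/\tau\le G\le N,\qquad \Omega\le0.469G,\qquad
 \frac{Ge^{-3\rho/8}}{1+\rho^2}\le\mu\le\min(\lambda,B^2/\tau),
\end{equation}
and $\tau\le(\rho e^{\rho/4}/\nu)^{1/2}$. We obtain the following bounds.
\begin{equation}\label{eq:rows}
\begin{array}{c|cccc}
 &G\ge&\mu/G\ge&\tau\le&\tau\sqrt G\le\\\hline
 \rho\le1/16&6.24&0.973&0.0080&0.023\\
 1/16<\rho\le1/7&7.90&0.928&0.0122&0.043\\
 1/7<\rho\le1/3&11.95&0.794&0.0191&0.082
\end{array}
\end{equation}

Write $F=F(-\rho^2,q)$. By \eqref{eq:E} and Parseval's identity,
\begin{equation}\label{eq:CT}
 F=\frac1\pi\int_0^\pi E(z_+)E(z_-)\,d\ph,\qquad
 |F-1|\le\frac1{2\pi}\int_0^{2\pi}|E(\rho e^{i\ph})|^2d\ph-1 .
\end{equation}
The first formula is the constant-term expression for Frobenius symbols
\cite{AndrewsF}. Its integrand is conjugated by
$(\ph,x)\mapsto(\pi-\ph,-x)$. Hence the arc $|x|\le4$ contributes $2\Re J$ to
Cauchy's integral for $D_n(-\rho^2)$, where
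\[
 J:=\frac\tau{2\pi^2}\int_{-4}^4\int_0^{\pi/2}E(z_+)E(z_-)e^{nt}\,d\ph\,dx .
\]
Errors will be compared with $\M$ by means of the identity
\begin{equation}\label{eq:norm}
 \frac{\tau e^{\nu\tau}}{2\pi^2|\M|}=\Omega e^{-N}.
\end{equation}

\begin{proposition}\label{prop:minor}
The quantity $R_0:=|D_n(-\rho^2)-2\Re J|/(2|\M|)$ is at most $0.41$ in
Case~I, and at most $0.13$ in Cases II and III.
\end{proposition}

\begin{proof}
Apply Cauchy's formula to $F-1$. Since
$|\int_{-4\tau}^{4\tau}e^{in\theta}d\theta|\le2/n$, \eqref{eq:norm} gives
\begin{equation}\label{eq:R0}
 R_0\le\pi\Omega e^{\tau/12-N}
 \Bigl(\int_4^{\pi/\tau}|F-1|\,dx+\frac1N\Bigr).
\end{equation}
Put $s=2\sin(\theta/2)$.

In Case I, we separate the term $k=1$ in \eqref{eq:logE}. Then
\eqref{eq:CT} gives
\[
 |F-1|\le e^\eta I_0(2\rho/s)-1\le e^\eta\bigl(I_0(2\rho/s)-1+\eta\bigr),
 \qquad \eta:=\frac{\rho^2}{2|\sinh t|}+\frac{0.28\rho^3}\tau .
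\]
Since $|\sinh t|\ge\max(\tau,\sin\theta)$, we have $\eta\le0.6G\rho$ and
\[
 \int_4^{\pi/\tau}\eta\,dx\le G^2\bigl(\tau+\tau\log(2/\tau)+0.88\rho\bigr).
\]
With $v=\cot2\tau$, the integrals of $s^{-2}$ and $s^{-4}$ over
$4\tau\le\theta\le\pi$ are $v/2$ and $(v+v^3/3)/8$. As $\tau\le0.0191$, it
follows that
$\int_{4\tau}^\pi s^{-2d}d\theta\le\frac43\tau(0.251/\tau)^{2d}$ for $d\ge2$.
Integrating the series of $I_0$ term by term, we get
\[
 \int_4^{\pi/\tau}\bigl(I_0(2\rho/s)-1\bigr)dx
 \le\frac{G^2}6+\frac43\bigl(I_0(0.502G)-1\bigr).
\]
Therefore
\[
 R_0\le1.48\,Ge^{-(1-0.6\rho)G}
 \Bigl\{G^2\Bigl(\frac16+\tau+\tau\log\frac2\tau+0.88\rho\Bigr)
 +\frac43I_0(0.502G)\Bigr\}.
\]
In our range, the right side increases with $\rho$ and $\tau$ and decreases
with $G$. In the three rows of \eqref{eq:rows} it is at most $0.41$, $0.33$
and $0.22$.

Now let $\rho>1/3$. Apply
$|1+ae^{i\ph}|^2\le(1+a^2)\exp(2a\cos\ph/(1+a^2))$ to each factor of $E$,
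where $a=a_j:=\rho e^{-(j+1/2)\tau}$. Since $\log(1+e^{2u})$ is convex,
$\sum_j\log(1+a_j^2)\le\Re V/\tau$. Hence
\[
 |F-1|\le e^{\Re V/\tau}I_0(S)-1,\qquad
 S:=\Bigl|\sum_{j\ge0}\sech\bigl(L-(j+\tfrac12)\tau\bigr)e^{ij\theta}\Bigr|.
\]
The derivative of $\sech$ vanishes at $0$ and $\pm\infty$, and it has total
variation $1$ on each half-line. Two summations by parts therefore give
$S\le S^*(x)$, where
\[
 S^*(x):=\frac{\sech L}s+\frac\tau{s^2}\quad(\rho\le1),\qquad
 S^*(x):=\frac1s+\frac{2\tau}{s^2}\quad(\rho>1).
\]
The function $S^*$ is convex and decreasing. Put $\Gamma:=B^2/\tau$. The term
$-1$ in the bound for $|F-1|$ absorbs the term $1/N$ in \eqref{eq:R0}, so
\begin{equation}\label{eq:R0b}
 R_0\le2\sqrt\nu\,e^{\tau/12-\Gamma}\int_4^{\pi/\tau}I_0(S^*(x))\,dx .
\end{equation}

Suppose that $A\le4$. We claim that
\begin{equation}\label{eq:claim}
 B^2\ge A/2,\qquad S^*(4)\le0.72\,\Gamma,\qquad S^*(8)\le0.31\,\Gamma .
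\end{equation}
Note that $B^2/A=\sqrt{AB}\tan^{3/2}\beta$. For $\rho\le1$,
Lemma~\ref{lem:AB}(ii) gives
\[
 \frac{B^2}A\ge\sqrt{\rho-\rho^3/9}\;e^{-3\rho/8}\ge\frac12,\qquad
 B^2\ge(\rho-\rho^3/9)e^{-\rho/4}\ge\max\bigl(0.3,\tfrac12\sech L\bigr).
\]
Here $\tau\le0.034$, and \eqref{eq:claim} follows. On $[1,2]$ and $[2,3]$,
the tabulated values give $B^2/A\ge0.55$. For $\rho\ge3$ we use the bound
\begin{equation}\label{eq:Blow}
 B^2\ge\frac{\pi^2}4-\frac{\pi^4/12}{A^2+\pi^2/4}
\end{equation}
from \eqref{eq:omega}. Its right side is concave for $1.8\le A\le4$ and
exceeds $A/2$ at both endpoints. Thus $B^2\ge A/2\ge0.534$ for $\rho>1$.
Since $\tau\le0.1266$, we also have $\tau S^*(4)\le0.381$ and
$\tau S^*(8)\le0.165$ for $\rho>1$. This proves \eqref{eq:claim}.

It follows that $\Gamma\ge\sqrt\nu/2\ge15.8$ and $\pi/\tau\le10.6\Gamma$. On
$[4,8]$ we bound $S^*$ by the linear function with endpoint values
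$0.72\Gamma$ and $0.31\Gamma$, and beyond $8$ by $0.31\Gamma$. Since
$I_0(u)\le0.19e^u$ for $u\ge4.89$, \eqref{eq:R0b} yields
\[
 R_0\le0.77\bigl(9.76e^{-0.28\Gamma}+10.6\Gamma^2e^{-0.69\Gamma}\bigr)\le0.13.
\]

If $A>4$, then $B^2\ge2.02$ by \eqref{eq:Blow}. Also $\tau S^*(4)\le0.39$ and
$\sqrt\nu\le\sqrt5\,\tau^{-3/2}$ by \eqref{eq:tau}. Hence
$R_0\le14.3\,\tau^{-5/2}e^{-1.63/\tau}\le0.09$.
\end{proof}

We turn to the integral $J$. By Lemmas~\ref{lem:E} and~\ref{lem:theta}, we
can write
\begin{equation}\label{eq:P}
 E(z_+)E(z_-)e^{nt}=e^{\nu t+\ep}\times
 \begin{cases}
 e^{V_\ph/t},&\rho\le1,\\[2pt]
 \sum_{j,j'\in\mathbb Z}e^{Z_{j,j'}/t},&\rho>1.
 \end{cases}
\end{equation}
Here, with $k=1+2(j+j')$ and $\xi=\ph+\pi(j-j')$,
\begin{equation}\label{eq:Z}
 Z_{j,j'}:=V_\ph-(k^2-1)\frac{\pi^2}4+i(k-1)\pi L-(\xi^2-\ph^2).
\end{equation}
The exponent $\ep=\ep(\ph,x)$ is given by
\[
 \ep=\begin{cases}
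 \sum_\pm\bigl(\log E(z_\pm)-\Lambda(z_\pm)/t+t/24\bigr),&\rho\le1,\\[2pt]
 -\sum_\pm\bigl(\log E(1/z_\pm)-\Lambda(1/z_\pm)/t
 +\log(\tilde q;\tilde q)_\infty\bigr),&\rho>1.
 \end{cases}
\]

\begin{lemma}\label{lem:eps}
For $|x|\le4$ and $0\le\ph\le\ph_1$,
\[
 |e^\ep-1|\le\begin{cases}
 0.54\,\tau&\text{in Case I},\\
 0.033+0.089\ph^2&\text{in Case II},\\
 0.045&\text{in Case III}.
 \end{cases}
\]
In Case II, $|\ep|\le2$ for all $0\le\ph<\pi/2$.
\end{lemma}

\begin{proof}
We have $|1+z_\pm|^2=2\rho(\cosh L\mp\sin\ph)$. Thus \eqref{eq:E1}, applied
to $z_\pm$ or to $1/z_\pm$, gives
\[
 |\ep|\le0.172\,\tau\sum_\pm\frac1{|1+z_\pm|}
 +\frac{5.61\,\tau^2\cosh L}{\sinh^2L+\cos^2\ph}.
\]
For $\rho>1$ we must add $10^{-5}$, which accounts for
$|\tilde q|\le e^{-13.5}$. By Lemma~\ref{lem:AB},
\[
 \tau\le0.034\max(1,\rho),\qquad \tau^2\sech L\le\pi^2/(3\nu)\le0.0033 .
\]

In Cases I and III the sum is at most $2.5/\max(1,\rho)$, and
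$\coth^2L\le25/16$. In Case I, where $\tau\le0.0191$ and $\sech L\le0.6$, this
gives $|\ep|\le0.531\tau$. In Case III it gives $|\ep|\le0.0436$.

In Case II we use $|1+z_\pm|\ge\max(1,\rho)\cos\ph$ and
$\sinh^2L+\cos^2\ph\ge\cosh^2L\cos^2\ph$. These give
$|\ep|\le0.0303\sec^2\ph$, and $\sec^2\ph\le1+2.74\ph^2$ on $[0,\pi/3]$. The
stated bounds on $e^\ep-1$ follow.

Finally, $|t|\le0.24$ in Case II. By the second assertion of
Lemma~\ref{lem:E}, the part of $\ep$ belonging to $z_+$ has modulus at most
$1.92$. The part belonging to $z_-$ has modulus at most $0.02$, because
$\Re z_-\ge0$.
\end{proof}

Define
\begin{align*}
 J_1&:=\frac\tau{2\pi^2}\int_{-4}^4\int_0^{\pi/2}
 e^{\nu t+\ep+V_\ph/t}\,d\ph\,dx,\\
 J_2&:=\frac\tau{2\pi^2}\int_{-4}^4\frac12\sqrt{\frac{\pi t}\kappa}\,
 e^{\nu t+V/t}\,dx,
\end{align*}
and
\[
 R_1:=\frac{|J-J_1|}{|\M|},\qquad R_2:=\frac{|J_1-J_2|}{|\M|},\qquad
 R_3:=\frac{|J_2-\M|}{|\M|}.
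\]
In view of \eqref{eq:norm}, put
$\Psi(Z):=\Omega e^{-N}\int_{-4}^4|e^{Z/t}|\,dx$. Suppose that
$T^2=A^2-H>0$ and that the number $\delta$ of Lemma~\ref{lem:gauss} is
nonnegative. Then
\begin{equation}\label{eq:Psi}
 \Psi(Z)\le2\sqrt{\frac{17\lambda}\pi}\,\frac{A\cos\beta}T
 \exp\Bigl(-\frac H\tau-\frac\delta{17\tau}\Bigr).
\end{equation}

\begin{proposition}\label{prop:modes}
We have $R_1=0$ if $\rho\le1$, and $R_1\le0.17$ if $\rho>1$.
\end{proposition}

\begin{proof}
Let $\rho>1$. Since $Z_{0,0}=V_\ph$, we have to bound the other terms of
\eqref{eq:P}. Take $H=8\tau$ if $A\le4$ and $H=6\tau$ if $A>4$, and put
$T^2=A^2-H$ and $H':=B^2H/T^2$. In both cases $H\le0.254A$, so
$T^2\ge0.76A^2$. We first check that
\begin{equation}\label{eq:H}
 8\omega\ge H+9H',\qquad |\kappa|^2\pi^2/4\ge H+H'.
\end{equation}

Since $B^2=\pi^2/4-\omega$, the first inequality follows from
$8\omega A^2\ge H(A^2+22.21)$. If $A\le4$, then \eqref{eq:omega} reduces this
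to $(A^2+22.21)(A^2+2.47)\le185A$. That holds at $A=1$ and $A=4$, and hence
in between by convexity. If $A>4$, then $L>3.5$ by
Lemma~\ref{lem:AB}(iii). Now \eqref{eq:omega} and \eqref{eq:tau} give
\[
 8\omega A^2\ge8\cdot7.78\cdot\frac{16}{18.47}>53>
 30+6\cdot0.172\cdot22.21\ge H(A^2+22.21).
\]
For the second inequality, note that $B^2/A\le B\le\pi/2$, so $H'\le0.53$. If
$\rho\le3$, then $H\le0.46$ and $|\kappa|^2\ge1/2$. If $\rho>3$, then
$H\le1.04$ and $|\kappa|^2\ge0.9$. This proves \eqref{eq:H}.

By \eqref{eq:Z}, Lemma~\ref{lem:phi}(i) and $|\xi|\ge\ph$,
\[
 \Re Z_{j,j'}\le\Re V-(k^2-1)\frac{\pi^2}4-|\kappa|^2\xi^2,\qquad
 |\Im Z_{j,j'}|\le|k|\Im V .
\]
Hence the number $\delta$ belonging to $Z_{j,j'}$ is at least
$(k^2-1)\omega+|\kappa|^2\xi^2-H-k^2H'$. By \eqref{eq:H},
\[
 \delta\ge\begin{cases}
 |\kappa|^2(|\xi|-\pi/2)^2,&|k|=1,\ |\xi|\ge\pi/2,\\
 |\kappa|^2\xi^2+(k^2-9)H/9,&|k|\ge3.
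 \end{cases}
\]
For fixed odd $|k|$, the difference $j-j'$ takes each integer value exactly
once. As $\ph$ runs through $[0,\pi/2]$, the corresponding numbers $|\xi|$
therefore cover $[0,\infty)$ once. The omitted term $Z_{0,0}$ corresponds to
$|k|=1$ and $|\xi|\le\pi/2$. Integrating \eqref{eq:Psi} with respect to
$|\xi|$, we obtain
\[
 R_1\le\sup|e^\ep|\cdot\frac{17A}{T\sqrt{|\kappa|}}\,e^{-H/\tau}
 \Bigl(1+\sum_{k=3,5,\dots}e^{-(k^2-9)H/(153\tau)}\Bigr).
\]
The last factor is at most $2.82$, and $|\kappa|^{-1/2}\le1.19$. If $A\le4$,
then $\sup|e^\ep|\le e^2$ and $A/T\le1.15$. If $A>4$, then
$\sup|e^\ep|\le1.045$ and $A/T\le1.04$. In both cases
$R_1\le17\cdot1.19\cdot1.15\cdot2.82\,e^{-6}<0.17$.
\end{proof}

\begin{proposition}\label{prop:laplace}
We have $R_2\le0.38$ in Case I, and $R_2\le0.57$ in Cases II and III.
\end{proposition}

\begin{proof}
The path $\Delta(\ph)$ lies in the first quadrant. With $g$ as in
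Lemma~\ref{lem:phi},
\[
 \int_0^{\ph_1}g\,e^{-\Delta/t}d\ph
 =\frac1{2\sqrt\kappa}\int_0^{\Delta(\ph_1)}u^{-1/2}e^{-u/t}\,du .
\]
If we continue the path along the ray $\Delta(\ph_1)+st$, $s\ge0$, the right
side becomes $\frac12\sqrt{\pi t/\kappa}$. By rearrangement,
$\int_0^\infty e^{-s}|w+s|^{-1/2}ds\le\sqrt{2\pi}$ for every
$w\in\mathbb C$. The ray therefore contributes at most
$2.55\lambda^{-1/2}|e^{-\Delta(\ph_1)/t}|$. It follows that
\begin{align}
 R_2&\le\int_0^{\ph_1}\Bigl(\sup_x|e^\ep-1|+0.3c_1\ph^2\Bigr)\Psi(V_\ph)\,d\ph
 +\frac{2.55}{\sqrt\lambda}\Psi(V_{\ph_1})\notag\\
 &\quad+\int_{\ph_1}^{\pi/2}\sup_x|e^\ep|\,\Psi(V_\ph)\,d\ph .\label{eq:R2}
\end{align}

In Case I, we use Lemmas~\ref{lem:phi}(ii) and~\ref{lem:gauss} for $x\ge0$.
For $x\le0$, we use $\tau\Re(V_\ph/t)\le\Re V\le A^2-\mu\tau$. Thus
\[
 \Psi(V_\ph)\le4\Omega\bigl(e^{-\mu(1-\cos\ph)}+e^{-\mu}\bigr).
\]
Since $1-\cos\ph\ge4\ph^2/\pi^2$ and $\lambda\ge\mu\ge6$,
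\eqref{eq:R2}, \eqref{eq:G} and Lemma~\ref{lem:eps} give
\[
 R_2\le0.469\,G\bigl(1.24\mu^{-3/2}+3.01\tau\mu^{-1/2}+9.4e^{-\mu}\bigr).
\]
In the three rows of \eqref{eq:rows} this is at most $0.34$, $0.32$ and
$0.38$.

In the other cases we apply \eqref{eq:Psi} with
$H=0.4|\kappa|\min(\ph,\ph_1)^2$, as Lemma~\ref{lem:phi} permits. In Case II
we have $H\le0.44A^2$ and $\cos\beta\le0.85$. In Case III we have $H\le0.99$
and $A^2\ge3.26$. Hence
\[
 \Psi(V_\ph)\le C\sqrt\lambda\,e^{-0.4\lambda\min(\ph,\ph_1)^2},
\]
where $C=5.3$ in Case II and $C=5.6$ in Case III.

In Case II we have $|\kappa|^2/A^2\ge0.24$. For $\rho\le2$ this follows from
$|\kappa|^2/A^2\ge\rho\tan\beta/(1+\rho^2)$, applied on $[1/3,1]$ and
$[1,2]$. For $\rho\ge2$ it follows from $|\kappa|^2\ge0.8$. Thus
$\lambda\ge15.4$, and \eqref{eq:R2} gives
\[
 R_2\le5.3\Bigl(0.033\cdot1.402+\frac{0.35\cdot1.752}\lambda
 +(2.55+3.87\sqrt\lambda)e^{-0.438\lambda}\Bigr)\le0.57 .
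\]
In Case III, $\lambda\ge5.5$ by \eqref{eq:tau}, and
\[
 R_2\le5.6\Bigl(0.045\cdot1.402+\frac{0.06\cdot1.752}\lambda
 +2.55e^{-0.98\lambda}\Bigr)\le0.53 . \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:hankel}
We have $R_3\le0.10$ in Case I, and $R_3\le0.02$ in Cases II and III.
\end{proposition}

\begin{proof}
Complete the segment from $\tau-4i\tau$ to $\tau+4i\tau$ to a Hankel contour
by two horizontal rays going to the left. Expanding $e^{V/t}$ and using
Hankel's formula for the reciprocal gamma function, we find
\[
 \frac1{2\pi i}\int t^{1/2}e^{\nu t+V/t}dt
 =\frac\partial{\partial\nu}\frac{\cosh(2W\sqrt\nu)}{\sqrt{\pi\nu}} .
\]
The completed integral $J_2$ therefore equals
\[
 \M\Bigl(1-e^{-4W\sqrt\nu}-\frac{1+e^{-4W\sqrt\nu}}{2W\sqrt\nu}\Bigr).
\]
On the rays $t=\tau-s\pm4i\tau$ we have $|V/t|\le N/2$ and
$|t|\le\sqrt{17}\,\tau+s$. By Jensen's inequality, the integral of
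$|t^{1/2}e^{\nu t+V/t}|$ over either ray is at most
$e^{3N/2}(\sqrt{17}\,\tau+1/\nu)^{1/2}/\nu$. Since $N\ge6.24$, we obtain
\[
 R_3\le\frac1{2|W|\sqrt\nu}+2e^{-4N}+\frac{2.34\,e^{-N/2}}{\sqrt N}.
\]
Now use $|W|^2\ge2AB$. In Case I, $|W|\sqrt\nu\ge1.405G\ge8.76$. In the other
cases, $|W|\sqrt\nu\ge25.6$ and $N\ge18.8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
We have $|D_n(-\rho^2)-2\Re\M|\le2|\M|(R_0+R_1+R_2+R_3)$. By
Propositions~\ref{prop:minor} and \ref{prop:modes}--\ref{prop:hankel}, the sum
in parentheses is at most $0.41+0+0.38+0.10=0.89$ in Case I. In the other
cases it is at most $0.13+0.17+0.57+0.02=0.89$.
\end{proof}

\section{The reality of the zeros}\label{sec:zeros}

Let $n\ge1000$ and $h=\lfloor\sqrt n\rfloor$. Theorem~\ref{thm:main} will
follow once we find points $0<Y_1<\dots<Y_h$ such that
\begin{equation}\label{eq:sign}
 (-1)^dD_n(-Y_d)>0\qquad(1\le d\le h).
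\end{equation}
Theorem~\ref{thm:asym} supplies most of them. The following lemmas supply
those at the two ends.

\begin{lemma}\label{lem:small}
Inequality \eqref{eq:sign} holds for $Y_2=60/n^2$ and $Y_3=360/n^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, $D(n,d)$ counts the nonnegative integer vectors $(k_i)$ with
$\sum a_ik_i\le n-d^2$, where $(a_i)=(1,2,2,\dots,d,d)$. Attach a unit cube to
each vector and compare volumes. This gives
\[
 \frac{(n-d^2)^{2d-1}}{d!^2(2d-1)!}\le D(n,d)
 \le\frac{(n+d)^{2d-1}}{d!^2(2d-1)!}\qquad(1\le d\le h).
\]
Hence
\[
 \frac nuD_n\Bigl(-\frac u{n^2}\Bigr)
 =\sum_{d=1}^h\frac{(-1)^du^{d-1}w_d}{d!^2(2d-1)!},\qquad
 \Bigl(1-\frac{d^2}n\Bigr)^{2d-1}\le w_d\le\Bigl(1+\frac dn\Bigr)^{2d-1}\le e^2.
\]
For $u=60$, the term $d=2$ exceeds $2.47$, while the odd terms have total
modulus less than $1.001+0.846+0.019$. For $u=360$, the odd terms have total
modulus greater than $0.99+28.67+2.55>32.2$. The even terms have sum less than
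$15.10+16.53+0.32+0.01<32$.
\end{proof}

Put
\[
 \sum_{m\ge0}b(m)q^m:=\frac1{(q;q)_\infty^2},\qquad c:=\frac{2\pi}{\sqrt3},
 \qquad \Phi(M):=\frac{3^{1/4}}{12}M^{-5/4}e^{c\sqrt M}.
\]

\begin{lemma}\label{lem:b}
We have $b(m)\le\Phi(m-\frac1{12})$ for $m\ge2$, and
$b(m)\ge0.89\,\Phi(m-\frac1{12})$ for $m\ge61$.
\end{lemma}

\begin{proof}
Let $z=c\sqrt{m-1/12}$. The exact formula of Rademacher and Zuckerman
\cite{RZ} gives
\[
 b(m)=\frac{2\pi}{12m-1}\sum_{k\ge1}\frac{K_k(m)}kI_2\Bigl(\frac zk\Bigr),
 \qquad K_1(m)=1,\quad |K_k(m)|\le k .
\]
For $z>0$, the function $I_s(z)$ decreases in $s>0$
\cite[\S10.37]{DLMF}. Also $I_2(z)/z^2$ increases with $z$. Thus
\[
 I_{5/2}(z)\le I_2(z)\le I_{3/2}(z),\qquad
 \sum_{k\ge2}I_2(z/k)\le2.58\,I_2(z/2)\le2.58\,I_{1/2}(z/2).
\]
For $z\ge7$, the elementary formulas for half-integer orders now give
\[
 1-\frac3z-3.7e^{-z/2}\le\frac{b(m)}{\Phi(m-\frac1{12})}
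 \le1-\frac1z+3.7e^{-z/2}.
\]
This proves both assertions for $m\ge4$. Finally, $b(2)=5<7.3<\Phi(23/12)$ and
$b(3)=10<14<\Phi(35/12)$.
\end{proof}

The next lemma uses the classical dominant-term argument, as in Hutchinson
\cite{Hutchinson}.

\begin{lemma}\label{lem:large}
Let $d\le h-1$ be a positive integer with $n-d^2<1.13n^{2/3}$, and put
$M=\nu-d^2$. Define $Y_d$ by
\begin{equation}\label{eq:Yd}
 \log Y_d=\frac{cd}{\sqrt M}-\frac{5d}{2M}.
\end{equation}
Then $D(n,d)Y_d^d>\sum_{k\ne d}D(n,k)Y_d^k$.
\end{lemma}

\begin{proof}
Put $m=n-d^2$ and $M_0=1.13n^{2/3}\ge113$. The hypotheses give
\begin{equation}\label{eq:dM}
 d^2\ge0.887n,\qquad m\ge2d+1\ge61,\qquad
 d/\sqrt M\ge0.885\,n^{1/6}\ge2.79 .
\end{equation}

We first bound $D(n,d)$ from below. It counts the pairs of partitions of total
size $m$ with all parts at most $d$. Hence
$D(n,d)\ge b(m)-2\sum_{j>d}b(m-j)$. The function $\log\Phi$ is concave on
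$[23/12,\infty)$, and its derivative $s$ at $M$ satisfies
$1.65/\sqrt M\le s\le0.24$. By Lemma~\ref{lem:b},
$b(m-j)\le\Phi(M)e^{-js}$. This also holds for $m-j\in\{0,1\}$, because
$2\le\Phi(23/12)e^{-2s}$. Therefore
\begin{equation}\label{eq:Dlow}
 \frac{D(n,d)}{\Phi(M)}\ge0.89-\frac{2e^{-ds}}s
 \ge0.89-1.29\,n^{1/3}e^{-1.46n^{1/6}}\ge0.76 .
\end{equation}

Now put $f(u):=\log\Phi(\nu-u^2)$, so that $\log Y_d=-f'(d)=2ds$. Whenever
$n-k^2\ge2$, we have $D(n,k)\le b(n-k^2)\le e^{f(k)}$. With $X=\nu-u^2$,
\[
 -f''(u)=\frac{c\nu}{X^{3/2}}-\frac{5X+10u^2}{2X^2}
 \ge\frac\nu{X^{3/2}}\Bigl(c-\frac5{\sqrt X}\Bigr).
\]
The right side is unimodal in $X$, and it exceeds $2.6$ at $X=23/12$ and at
$X=M_0$. It is thus at least $2.6\min(1,(M_0/X)^{3/2})$ for $X\ge23/12$.

For $u=d-v$ with $0\le v\le d$, we have $X\le M_0(1+0.56v)$. Integrating
twice, we find that for $j\ge1$,
\begin{align}
 D(n,d-j)Y_d^{-j}&\le\Phi(M)
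 \exp\bigl(-16.5(\sqrt{1+0.56j}-1)^2\bigr),\label{eq:back}\\
 D(n,d+j)Y_d^{j}&\le\Phi(M)\exp(-1.3j^2).\label{eq:forw}
\end{align}

This derivation of \eqref{eq:forw} leaves out the case $d+j=h$,
$n-h^2\le1$, in which $D(n,h)\le2$. To treat it, put $u_0=\sqrt{\nu-2}$ and
$Q(u)=f(d)+f'(d)(u-d)-1.3(u-d)^2$. Then $Q(u_0)\ge f(u_0)>\log7.7$ and
$0<h-u_0\le1.05/d$. By \eqref{eq:dM}, $h-d\le0.064d$, so $|Q'|\le0.65d$ on
$[d,h]$. Hence $Q(h)>\log2$, and \eqref{eq:forw} holds in this case too.

Summed over $j\ge1$, the exponentials in \eqref{eq:back} and \eqref{eq:forw}
give less than $0.40$ and $0.28$, respectively. Since $0.68<0.76$, the lemma
follows from \eqref{eq:Dlow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d_1$ be the largest integer with $n-d_1^2\ge1.13n^{2/3}$. Then
$29\le d_1\le h-1$. A continuous argument of $\M$ is
\[
 \Theta(\rho):=2B\sqrt\nu+\beta-\tfrac12\arg\kappa ,
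\]
and Lemma~\ref{lem:AB}(ii) gives
\begin{equation}\label{eq:Theta}
 2B\sqrt\nu\le\Theta(\rho)\le2\sqrt{\nu\rho}+\rho/2 .
\end{equation}
At the left endpoint $\rho=39/\nu$ of the range of Theorem~\ref{thm:asym}, we
have $\Theta<12.52<4\pi$. At the right endpoint, where $A^3=5\sqrt\nu$,
\eqref{eq:Theta} and \eqref{eq:omega} give
\[
 \frac{\Theta^2}{\pi^2}\ge\nu-\frac{\pi^2\nu}{3A^2}>n-1.13n^{2/3}\ge d_1^2 .
\]
We can therefore choose $\rho_4<\dots<\rho_{d_1}$ in this range with
$\Theta(\rho_d)=\pi d$. Then $\M=(-1)^d|\M|$ at $\rho_d$, and
Theorem~\ref{thm:asym} proves \eqref{eq:sign} for $Y_d:=\rho_d^2$.

Take $Y_2,Y_3$ from Lemma~\ref{lem:small}, and take $Y_d$ from
Lemma~\ref{lem:large} for $d_1<d<h$. Finally, take $Y_1$ sufficiently small
and $Y_h$ sufficiently large. Then \eqref{eq:sign} holds for all $d$.

It remains to check that these points increase. Clearly
$Y_3<(39/\nu)^2\le Y_4$. For two consecutive points from
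Lemma~\ref{lem:large}, dominance gives
$Y_d<D(n,d)/D(n,d+1)<Y_{d+1}$. Thus only $Y_{d-1}<Y_d$ for $d=d_1+1<h$ is in
question.

Let $M=\nu-d^2$. Since $Y_d>1$, we may assume $\rho_{d_1}>1$. At
$\rho=\rho_{d_1}$, \eqref{eq:inv} and \eqref{eq:Theta} give
$L\le2AB/\pi\le Ad_1/\sqrt\nu$. Together with $A^2\le L^2+\pi^2/3$, this
yields
\[
 \log Y_{d_1}=2L\le\frac{cd_1}{\sqrt{\nu-d_1^2}}<\frac{cd}{\sqrt{M+1.9d}} .
\]
By \eqref{eq:dM},
\[
 \Bigl(1-\frac5{2c\sqrt M}\Bigr)^2\Bigl(1+\frac{1.9d}M\Bigr)
 \ge\Bigl(1-\frac{1.38}{\sqrt M}\Bigr)\Bigl(1+\frac{5.3}{\sqrt M}\Bigr)>1 .
\]
Comparison with \eqref{eq:Yd} gives $Y_{d_1}<Y_d$.

Hence $D_n$ has a zero in each of the $h-1$ intervals $(-Y_{d+1},-Y_d)$. It
also vanishes at the origin. Since its degree is $h$, these are all its
zeros, and they are simple.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The zeros are real by Theorem~\ref{thm:main} for $n\ge1000$, and by the
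computation in \cite{CCS} for $n\le1000$. The displayed inequalities are
Newton's inequalities \cite[Theorem 51]{HLP} for $D_n(y)/y$, and they imply
unimodality. Since $D_n(y)/D_n(1)$ is a product of linear factors with
nonnegative coefficients, the side of the Durfee square of a random partition
of $n$ is distributed as a sum of independent Bernoulli variables. By
Darroch's theorem \cite{Darroch}, every mode of such a sum differs from its
mean by less than $1$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have located all zeros of $D_n(y)$ for $n\ge1000$ by producing a complete
sequence of sign changes. A single approximation, $2\Re\M$, works from
$|y|=(39/\nu)^2$ up to values of $\log|y|$ of order $n^{1/6}$. For $|y|>1$,
the theta transformation exhibits further saddle points, and
Proposition~\ref{prop:modes} bounds their contribution. Before that
contribution becomes significant, a single term of the polynomial already
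dominates. This overlap is what allows the argument to reach the largest zero.

Three problems are not addressed here. First, it would be desirable to have an
algebraic or combinatorial proof, which would also remove the computation for
$n<1000$. Second, Canfield, Corteel and Savage \cite{CCS} observed real zeros
for several restricted families, including partitions into distinct parts and
basis partitions. Our results concern only unrestricted partitions. Finally,
one may ask for an injection that explains the log-concavity in
Corollary~\ref{cor:all}.

\end{document}
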